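\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HR}{\operatorname{HR}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\double}[2]{\{\!\!\{#1,#2\}\!\!\}}

\begin{document}

\title[Star products in representation algebras]{Star products and derived brackets in representation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
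We quantize Turaev's Poisson brackets in the representation algebras of all smooth double Poisson algebras by a formula independent of the coalgebra. For non-smooth algebras, we show that a quantization need not exist, while the brackets always extend to representation homology.
\end{abstract}

\maketitle

\section{Introduction}

Van den Bergh \cite{VdB} discovered that a double Poisson bracket $\double{-}{-}$ in an algebra $A$ produces Poisson brackets on all the representation schemes ${\rm Rep}(A,N)$. Turaev \cite{Tu} replaced matrices by an arbitrary coalgebra $M$ over a commutative ring $\kk$. His commutative representation algebra $A_M$ is generated by symbols $a_\alpha$ with $a\in A$, $\alpha\in M$. His main theorem says that every cyclic bilinear form $v$ on $M$ determines a Poisson bracket in $A_M$ by
\begin{equation}\label{bracket}
\{a_\alpha,b_\beta\}_v=v(\alpha\otimes\beta^2)\,\double{a}{b}'_{\beta^1}\,\double{a}{b}''_{\beta^3}.
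\end{equation}
For unital $A$ and counital $M$, the same formula works in the unital version $A^+_M$ of $A_M$. When $M=(\Mat_N(\kk))^*$, this is the coordinate algebra $A_N^+$ of ${\rm Rep}(A,N)$. Later work has treated other representation spaces and other kinds of double brackets, see for instance \cite{OS,Sa2}. In this paper we keep Turaev's data and ask for more than a Poisson bracket in $A_M$.

The first thing to ask for is a quantization. A \emph{star product} in a unital Poisson $\CC$-algebra $P$ is an associative $\CC[[\hbar]]$-bilinear product
$$f\star g=fg+\sum_{r\geq 1}\hbar^r\,C_r(f,g)$$
in $P[[\hbar]]$ with unit $1$ and with $C_1=\frac12\{-,-\}$. Calaque asked in 2010 how to quantize double Poisson brackets (see \cite{Sa1}). Safonkin \cite{Sa1} defined double star products, which induce star products in all $A_N^+$ at once, and constructed them when $A$ is a free algebra of finite rank. We treat all smooth algebras and all counital coalgebras. Here a unital algebra is \emph{smooth} if it is finitely generated and the kernel of its multiplication map is a projective bimodule \cite{CQ}.

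Our formula is written in terms of chord diagrams. A \emph{diagram} on $n$ strands is a sequence of $n$ non-empty words, the strands. Each letter is either an element of $A$, called a \emph{bead}, or an end of a \emph{chord}, and each chord has two ends. To evaluate a diagram on $\alpha_1,\dots,\alpha_n\in M$, comultiply $\alpha_i$ into as many factors as there are letters in the $i$-th word and attach the factors to the letters in order. A bead $a$ carrying $\gamma$ contributes $a_\gamma$, and a chord whose ends carry $\gamma,\gamma'$ contributes $v(\gamma\otimes\gamma')$. The value is the product of these contributions. For example, \eqref{bracket} is the value of the one-chord diagram $(\bullet,\ \double{a}{b}'\bullet\double{a}{b}'')$. Our main result is as follows.

\begin{theor}\label{main}
Let $A$ be a smooth double Poisson algebra over $\CC$. To all $r,p,q\geq 1$ and $a_1,\dots,a_p,b_1,\dots,b_q\in A$ one can assign a finite linear combination $D_r$ of diagrams with $p+q$ strands and $r$ chords so that the following holds. For every cyclic bilinear form $v$ on every counital coalgebra $M$, the formula
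\begin{equation}\label{formula}
C_r\Big(\prod_{i=1}^p(a_i)_{\alpha_i},\ \prod_{j=1}^q(b_j)_{\beta_j}\Big)=D_r(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)
\end{equation}
defines a star product in the Poisson algebra $(A_M^+,\{-,-\}_v)$.
\end{theor}

The coalgebra may be infinite-dimensional and the form may be degenerate. For a single finite-dimensional $M$, the algebra $A^+_M$ is smooth, and the bare existence of a star product follows from \cite{Ko,Ye}. The point of Theorem~\ref{main} is that one formula serves all pairs $(M,v)$, as \eqref{bracket} does. In particular, the quantization is functorial in $(M,v)$. The proof rests on Kontsevich's formula \cite{Ko}, as does Safonkin's, and on its globalization in \cite{CFT,ACG}. The cycles in Kontsevich's graphs produce traces of operators on $M^*$, which make no sense for general $M$. We remove them by sliding words along chords. For an earlier use of chord diagrams to encode functions on representation spaces, see \cite{AMR}.

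Smoothness cannot be dropped, even if we give up uniformity and equivariance.

\begin{theor}\label{counter}
The five-dimensional algebra $A=\CC[e_0,e_1,e_2,e_3]/(e_0,e_1,e_2,e_3)^2$ has a double Poisson bracket with the following property. For every $N\geq 12$, there is no associative product $fg+\hbar\, C_1(f,g)+\hbar^2C_2(f,g)$ in $A_N^+[\hbar]/(\hbar^3)$ such that $C_1(f,g)-C_1(g,f)=\{f,g\}$.
\end{theor}

Thus a double Poisson algebra need not admit a double star product. Non-quantizable Poisson algebras were found by Mathieu \cite{Ma}. To our knowledge, none was known to come from a double bracket.

For non-smooth $A$, the algebra $A_M$ is the degree zero part of the representation homology $\HR_\bullet(A,M)$, cf.\ \cite{BKR}. Our last result strengthens Turaev's theorem with no additional hypotheses.

\begin{theor}\label{derived}
Let $A$ be a double Poisson algebra over any commutative ring, and let $v$ be a cyclic bilinear form on any coalgebra $M$. Then $\HR_\bullet(A,M)$ is the homology of a differential graded Poisson algebra, functorial in $A$ and in $(M,v)$. The induced bracket in $\HR_0(A,M)=A_M$ is $\{-,-\}_v$.
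\end{theor}

We prove this also for double Gerstenhaber algebras. The brackets in representation homology constructed in \cite{BCER,DA} start from a bracket given on a cofibrant resolution of $A$. In characteristic zero and under a finiteness assumption, the results of \cite{IKV,Yeu} on pre-Calabi--Yau structures give a homotopy Poisson structure on the derived stack of matrix representations. Theorem~\ref{derived} needs none of these assumptions, and its bracket is strict.

\section{Preliminaries}\label{prelim}

This section collects the definitions from \cite{Tu,VdB} that we use. The ground ring is $\CC$ in Sections~\ref{univ}--\ref{nonq} and arbitrary in Section~\ref{homol}.

\subsection{Representation algebras}
We write iterated comultiplications in $M$ as $\alpha\mapsto\alpha^1\otimes\cdots\otimes\alpha^m$ and elements of tensor squares as $x=x'\otimes x''$. The commutative algebra $A_M$ has generators $a_\alpha$, bilinear in $a\in A$ and $\alpha\in M$, and relations $(ab)_\alpha=a_{\alpha^1}b_{\alpha^2}$. If $A$ is unital and $M$ has a counit $\varepsilon$, then $A^+_M$ is obtained by adjoining a unit and setting $(1_A)_\alpha=\varepsilon(\alpha)$. For a unital commutative algebra $B$, unital homomorphisms $A_M^+\to B$ correspond to unital homomorphisms from $A$ to the convolution algebra $\Hom(M,B)$.

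\subsection{Double brackets}
A \emph{double Lie bracket} in a module $V$ is an endomorphism $\double{-}{-}$ of $V\otimes V$ such that $\double{b}{a}=-\double{a}{b}''\otimes\double{a}{b}'$ and the \emph{tribracket}
$$\sum_{i=0}^2\zeta^i\,(\double{-}{-}\otimes\id)(\id\otimes\double{-}{-})\,\zeta^{-i}$$
vanishes, where $\zeta$ cyclically permutes the factors of $V^{\otimes 3}$. A \emph{double Poisson bracket} in an algebra is a double Lie bracket such that $\double{a}{bc}=\double{a}{b}c+b\double{a}{c}$. Here we use the outer bimodule structure $b(x'\otimes x'')c=bx'\otimes x''c$. The bracket is then a derivation in its first variable for the inner structure $b*x*c=x'c\otimes bx''$.

\subsection{Cyclic forms}
A bilinear form $v$ on $M$ is \emph{cyclic} if for all $\alpha,\beta\in M$,
\begin{equation}\label{cyc}
v(\alpha\otimes\beta^2)\,\beta^1\otimes\beta^3=v(\beta\otimes\alpha^2)\,\alpha^3\otimes\alpha^1.
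\end{equation}
By \cite[Theorem 4.3 and Section 10.3]{Tu}, formula \eqref{bracket} then defines Poisson brackets in $A_M$ and $A^+_M$. The trace form on $(\Mat_N)^*$ is cyclic and yields Van den Bergh's bracket
\begin{equation}\label{vdb}
\{a_{ij},b_{kl}\}=\double{a}{b}'_{kj}\,\double{a}{b}''_{il}.
\end{equation}

If $M$ is counital, then $v$ is symmetric, as one sees by applying $\varepsilon\otimes\varepsilon$ to \eqref{cyc}. Suppose moreover that $M$ is finite-dimensional over a field. Let $R=M^*$ be the dual algebra, and view $v$ as a symmetric tensor $\sigma\in R\otimes R$. Evaluating \eqref{cyc} on $w_2\otimes w_1\in R\otimes R$, we obtain the \emph{sliding identity}
\begin{equation}\label{slide}
w_1\sigma'w_2\otimes\sigma''=\sigma'\otimes w_2\sigma''w_1 .
\end{equation}

\section{A connected universal star product}\label{univ}

It is shown in \cite{ACG} that the construction of \cite{CFT} expresses a star product by a universal tensor formula. We need to know that only connected graphs occur in such a formula.

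\subsection{Connected expressions}
Let $X$ be a real manifold with a Poisson tensor $\pi$ and a torsion-free connection $\nabla$ of curvature $\Rc$. Let $f,g$ be functions on $X$. Take a tensor product of factors of the form $\nabla^k\pi$, $\nabla^k\Rc$, $\nabla^kf$, $\nabla^kg$, contract some upper indices with lower indices, and order the remaining indices. The \emph{graph} of this contraction has the factors as vertices and the contracted pairs as edges. A \emph{connected expression} is a finite linear combination of contractions with connected graphs. Its coefficients are real numbers independent of $X,\pi,\nabla,f,g$.

\begin{lemma}\label{conn}
There are scalar connected expressions $C_r(f,g)$, $r\geq1$, linear in $f$ and in $g$ and of degree $r$ in $\pi$, which define a star product for all $(X,\pi,\nabla)$. The same expressions define a star product in the algebra of regular functions on any smooth complex affine variety with algebraic $\pi$ and $\nabla$.
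\end{lemma}

\subsection{The construction}
We recall the construction from \cite[Sections 3 and 4]{CFT} and \cite[Section 4]{ACG}. It takes place in the space of differential forms on $X$ with values in formal power series in a tangent vector $y$. Set $\delta=\sum_i dx^i\,\partial/\partial y^i$. Let $\delta^{-1}$ act on $q$-forms of degree $p$ in $y$ as $(p+q)^{-1}\sum_i y^i\iota_{\partial/\partial x^i}$, and as zero if $p=q=0$. Then $\delta\delta^{-1}+\delta^{-1}\delta=\id$ for $p+q>0$. View $\Rc$ as a 2-form with values in linear fiberwise vector fields, and define $Q$ and $\widetilde\pi$ by
\begin{equation}\label{rec1}
Q=\delta^{-1}\big(\Rc+\nabla Q+\tfrac12[Q,Q]\big),\qquad \widetilde\pi=\pi+\delta^{-1}\big(\nabla\widetilde\pi+[Q,\widetilde\pi]\big).
\end{equation}
Put $B=-\delta+Q$. The connection $\mathcal D_0=\nabla+B$ is flat and has no cohomology in positive degrees. Evaluation at $y=0$ identifies its flat sections with the functions on $X$. The $\mathcal D_0$-flat fiberwise bivector $\widetilde\pi$ is the Taylor expansion of $\pi$ in normal coordinates.

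Let $U_j$ be the components of Kontsevich's formality map \cite{Ko}, applied fiberwise. With $\epsilon=\hbar/2$ and with $j$ copies of $\widetilde\pi$ in the $j$-th term, set
\begin{gather*}
s*s'=ss'+\sum_{j\geq1}\frac{\epsilon^j}{j!}U_j(\widetilde\pi,\dots,\widetilde\pi)(s,s'),\qquad
\mathcal D=\mathcal D_0+\sum_{j\geq1}\frac{\epsilon^j}{j!}U_{j+1}(B,\widetilde\pi,\dots,\widetilde\pi),\\
F(\xi,\eta)=\sum_{j\geq1}\frac{\epsilon^j}{j!}U_{j+2}(B(\xi),B(\eta),\widetilde\pi,\dots,\widetilde\pi).
\end{gather*}
The Christoffel symbols do not appear in these sums because $U_j$ with $j\geq2$ vanishes when one argument is a linear vector field. The product $*$ is associative with unit $1$, and $s*s'=ss'+\epsilon\,\widetilde\pi(ds,ds')+O(\epsilon^2)$. The operator $\mathcal D$ is a derivation of $*$, with $\mathcal D^2=[F,-]_*$ and $\mathcal DF=0$.

There is a 1-form $\gamma=O(\epsilon)$ such that $F+\mathcal D\gamma+\frac12[\gamma,\gamma]_*=0$. It is built order by order, each coefficient $\gamma_k$ being an arbitrary $\mathcal D_0$-primitive of a certain closed form. We may assume that $\delta^{-1}\gamma_k=0$: it suffices to add $\mathcal D_0u$, where $u=\delta^{-1}(\gamma_k+(\nabla+Q)u)$. Then
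\begin{equation}\label{rec2}
\gamma=\delta^{-1}\big(F+(\mathcal D+\delta)\gamma+\tfrac12[\gamma,\gamma]_*\big).
\end{equation}
The derivation $\mathcal D+[\gamma,-]_*$ is a flat deformation of $\mathcal D_0$. Hence every function $f$ is the value at $y=0$ of a unique flat section $\widehat f$, and
\begin{equation}\label{rec3}
\widehat f=f+\delta^{-1}\big((\mathcal D+\delta)\widehat f+[\gamma,\widehat f\,]_*\big).
\end{equation}
The formula $f\star g=(\widehat f*\widehat g)|_{y=0}$ defines a star product.

\subsection{Proof of Lemma~\ref{conn}}
Each $U_j$ is a weighted sum over graphs with $j$ vertices in the upper half-plane and some vertices on the real line. The weight is the integral of a product of angle forms, one for each edge, over the configuration space modulo the maps $z\mapsto az+b$. Disconnected graphs have weight zero. Indeed, split the vertices into non-empty sets $S_1,S_2$ with no edges between them, so that $S_2$ has a non-real vertex. The vector field translating $S_1$ horizontally and fixing $S_2$ annihilates all the angle forms. It is nowhere tangent to the orbits of $z\mapsto az+b$. So the top-degree form to be integrated is zero.

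Call a series in $\hbar$ and $y$ connected if its coefficients are connected expressions. This property is preserved by $\nabla$, by $\delta^{-1}$, and by the action of a connected fiberwise vector field. By the previous paragraph, it is preserved by $U_j$ with $j\geq 1$. The summand $-\delta$ of $B$ does no harm there. It is constant in $y$, so it can only sit at a leaf of the graph, where it turns an index of the adjacent vertex into a form index. Finally, the pointwise product, which does not preserve connectedness, cancels in the graded commutator $[-,-]_*$.

Equations \eqref{rec1}--\eqref{rec3} determine their solutions by induction, first on the order in $\hbar$ and then on the degree in $y$. Each step involves finitely many terms. Therefore $Q$, $\widetilde\pi$, $F$, $\gamma$, $\widehat f$, $\widehat g$ are connected, and so is $f\star g-fg=(\widehat f*\widehat g-\widehat f\,\widehat g)|_{y=0}$. Each factor $\hbar$ comes with one factor $\pi$. This proves the first claim.

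Now let $X,\pi,\nabla$ be complex algebraic. Equip the underlying real manifold with the Poisson tensor $\pi+\overline\pi$ and with the connection whose Christoffel symbols are those of $\nabla$ and their conjugates, the mixed symbols being zero. Each covariant derivative of the real Poisson or curvature tensor is the corresponding holomorphic tensor plus its conjugate. For holomorphic $f$, the tensors $\nabla^kf$ are the holomorphic ones. In a connected graph containing $f$ and a holomorphic $g$, only the holomorphic summands survive. So the complexified real star product is given on regular functions by the same expressions in the algebraic tensors. \qed

\section{Quantization of representation algebras}\label{quant}

We equip the representation schemes of a smooth double Poisson algebra $A$ with connections and convert the expressions of Lemma~\ref{conn} into diagrams. Until Section~\ref{proofmain}, the counital coalgebra $M$ is finite-dimensional, $R=M^*$, and $P=A_M^+$.

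\subsection{The connection}
The algebra $P$ is finitely generated and represents the functor $B\mapsto\Hom(A,B\otimes R)$. Homomorphisms out of a smooth algebra lift through square-zero extensions \cite{CQ}. Hence $X=\operatorname{Spec}P$ is smooth. Denote by $\ba\in P\otimes R$ the image of $a\in A$ under the universal homomorphism, so that $\alpha(\ba)=a_\alpha$. Vector fields $\xi$ on $X$ correspond bijectively to derivations $A\to P\otimes R$, $a\mapsto \xi(\ba)$.

Fix generators $t_1,\dots,t_d$ of $A$. The elements $t_i\otimes1-1\otimes t_i$ generate the kernel of multiplication, which is the target of the universal derivation of $A$. Since this bimodule is projective, there are derivations $\partial_i:A\to A\otimes A$ such that
\begin{equation}\label{fox}
\xi(a)=\sum_i(\partial_ia)'\,\xi(t_i)\,(\partial_ia)''
\end{equation}
for every derivation $\xi$ of $A$ into a bimodule. We fix $t_i$ and $\partial_i$ independently of $M$.

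For $u\in R$, let $\partial_{i,u}$ be the vector field given by the derivation $a\mapsto(\partial_ia)'\,u\,(\partial_ia)''$. For $\beta\in M$, let $\theta^{j,\beta}$ be the differential of the function $(t_j)_\beta$. Then
\begin{equation}\label{proj}
\theta^{j,\beta}(\partial_{i,u})=\beta\big((\partial_it_j)'\,u\,(\partial_it_j)''\big).
\end{equation}
Let $I,J$ run over the pairs $(i,e)$ with $e$ in a basis of $R$, and let $\{e^*\}$ be the dual basis of $M$. Write $\partial_I=\partial_{i,e}$ and $\theta^I=\theta^{i,e^*}$. By \eqref{fox}, $\xi=\sum_I\theta^I(\xi)\,\partial_I$ for every vector field $\xi$. Consequently,
$$\nabla_\xi\eta=\sum_I\xi(\theta^I(\eta))\,\partial_I$$
is a connection on $X$. It is torsion-free because the forms $\theta^I$ are exact. Let $\Pi$ be the idempotent matrix with entries $\Pi^J_I=\theta^J(\partial_I)$. Since $\nabla=\Pi\circ d$ and $\Pi\,(d\Pi)\,\Pi=0$, the curvature is given by
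\begin{equation}\label{curv}
\theta^J(\Rc(\xi,\eta)\partial_I)=\big(\Pi\,[\xi(\Pi),\eta(\Pi)]\,\Pi\big)^J_I .
\end{equation}
For a tensor field $Z$, put $Z^{J_1\dots J_k}_{I_1\dots I_m}=Z(\theta^{J_1},\dots,\theta^{J_k};\partial_{I_1},\dots,\partial_{I_m})$. Then
\begin{equation}\label{nabla}
\nabla_\xi Z=\sum\xi\big(Z^{J_1\dots J_k}_{I_1\dots I_m}\big)\,\partial_{J_1}\otimes\cdots\otimes\partial_{J_k}\otimes\theta^{I_1}\otimes\cdots\otimes\theta^{I_m}.
\end{equation}
For vector fields this is the definition. For a 1-form $\omega$ it follows by differentiating $\omega(\eta)=\sum_I\omega(\partial_I)\theta^I(\eta)$. The general case follows from the Leibniz rule.

\subsection{Diagrammatic tensors}
We now allow two kinds of strands, \emph{outer} and \emph{inner}, and a third kind of letters, the \emph{slots}. Label the strands with elements of $M$ and fill the slots with elements of $R$. To evaluate the diagram, replace each bead $a$ by $\ba$ and the ends of each chord by the two factors of a copy of $\sigma$. Then multiply along each strand in $P\otimes R$, apply the label of the strand, and multiply the results in $P$. In the absence of slots this is the value defined in the introduction.

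Consider a tensor field $Z$ on $X$ which is defined for all finite-dimensional $(M,v)$ and depends on $\alpha_1,\dots,\alpha_n\in M$. We call $Z$ \emph{diagrammatic of order $r$} if, for all $j_1,\dots,j_k,i_1,\dots,i_m$, the function
$$Z(\theta^{j_1,\beta_1},\dots,\theta^{j_k,\beta_k};\partial_{i_1,u_1},\dots,\partial_{i_m,u_m})$$
is the value of a linear combination of diagrams with $r$ chords, outer strands labeled $\alpha_1,\dots,\alpha_n$, inner strands labeled $\beta_1,\dots,\beta_k$, and slots filled with $u_1,\dots,u_m$. The linear combination must be independent of $(M,v)$ and of the $\alpha$'s, $\beta$'s and $u$'s.

Two strands are \emph{linked} if one can pass from one to the other along strands and chords. We call $Z$ \emph{rooted} if the diagrams can be chosen so that each inner strand is linked to an outer one. We call $Z$ \emph{linked} if $n=0$ and the diagrams can be chosen so that any two strands are linked.

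\begin{lemma}\label{vertices}
Let $k\geq0$. For $f=(a_1)_{\alpha_1}\cdots(a_p)_{\alpha_p}$, the tensor $\nabla^kf$ is rooted of order $0$. The tensor $\nabla^k\Rc$ is linked of order $0$, and $\nabla^k\pi$ is linked of order $1$.
\end{lemma}

\begin{proof}
The function $f$ is the value of the diagram $(a_1,\dots,a_p)$. By \eqref{bracket}, the tensor $\pi$ is given by diagrams with two strands joined by a chord. The vector field $\partial_{i,u}$ acts on the value of a diagram by replacing one bead $a$ at a time with the word $(\partial_ia)'\,u\,(\partial_ia)''$. By \eqref{proj}, the entries of $\Pi$ and of $\partial_{i,u}(\Pi)$ are therefore given by one-strand diagrams without chords. A product of such matrices is computed by substituting one word into a slot of another, since $\sum_e e^*(w)\,e=w$. So, by \eqref{curv}, $\Rc$ is given by one-strand diagrams without chords. This settles the case $k=0$.

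By \eqref{nabla} and \eqref{proj}, the diagrams for $\nabla Z$ arise from those for $Z$ in two steps. First one differentiates a bead. Then one adds beads on both sides of each old slot and at both ends of each inner strand. Neither step changes the set of strands or the way in which the chords join them.
\end{proof}

\begin{lemma}\label{edges}
(a) Let $Z$ be rooted of order $r$ and let $Z'$ be linked of order $r'$. Contracting one index of $Z$ with one index of $Z'$ gives a rooted tensor of order $r+r'$.

(b) Contracting two indices of a rooted tensor gives a rooted tensor of the same order.
\end{lemma}

\begin{proof}
Since $\sum_I\partial_I\otimes\theta^I$ is the identity, a contraction is computed by labeling an inner strand $S$ with $e^*$, filling a slot with $e$, and summing over $I=(i,e)$. Suppose that the slot lies on a strand $S'\neq S$. Then the sum over $e$ is the value of the diagram obtained by deleting $S$ and substituting its word for the slot. This merges $S$ into $S'$ and keeps all the chords, so linked strands remain linked. Claim (a) follows, and so does (b) when the slot is not on $S$.

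Suppose that the diagram is rooted and the slot lies on $S$. As $S$ is linked to an outer strand, some chord joins $S$ to another strand $S'$. Write these two words as $w_1\bullet w_2$ and $z_1\bullet z_2$, where the bullets are the ends of this chord. Expand the copies of $\sigma$ on all other chords, and apply \eqref{slide} extended $P$-linearly. We see that the value does not change if the two words are replaced by
$$\bullet\qquad\text{and}\qquad z_1w_2\bullet w_1z_2 .$$
This move transfers letters between two strands which remain joined by a chord. So the new diagram is rooted and has the same number of chords. The slot is now on $S'$, and the previous case applies. None of these operations depends on $(M,v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
For finite-dimensional $M$, apply Lemma~\ref{conn} to $X$, the bracket $\{-,-\}_v$, and $\nabla$. Let $f,g$ be the monomials in \eqref{formula}, and consider one graph occurring in $C_r(f,g)$. The product $\nabla^kf\otimes\nabla^lg$ of its two function vertices is rooted of order $0$ by Lemma~\ref{vertices}. Since the graph is connected, we can add its other vertices one at a time, each along one edge leading to a vertex already present. By Lemmas~\ref{vertices} and~\ref{edges}(a), the result is rooted of order $r$. Contract the remaining edges using Lemma~\ref{edges}(b). We obtain a scalar diagrammatic tensor of order $r$, that is, a combination of diagrams with $p+q$ outer strands, no inner strands and no slots. Summing over the graphs gives $D_r$ and proves the theorem for finite-dimensional $M$.

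An arbitrary coalgebra $M$ over a field is the directed union of its finite-dimensional subcoalgebras $M'$, and $v$ restricts to a cyclic form on each of them. The presentation of $A_M^+$ shows that $A_M^+=\varinjlim A^+_{M'}$. The maps of this direct system preserve the values of diagrams. By \eqref{formula}, they commute with all $C_r$. So the $C_r$ pass to the limit, where they satisfy \eqref{formula} and the identities defining a star product. \qed

\begin{corol}
(a) A homomorphism of counital coalgebras $\omega:M\to M'$ such that $v'(\omega\otimes\omega)=v$ induces a homomorphism of the quantized algebras.

(b) The group of units of $M^*$ acts on $(A_M^+[[\hbar]],\star)$ by automorphisms.

(c) In $A_N^+$, the value of $C_r$ on $\prod_{k\leq p}(a_k)_{i_kj_k}$ and $\prod_{p<k\leq n}(a_k)_{i_kj_k}$ is a linear combination, independent of $N$ and of the indices, of expressions
$$(w_1)_{i_1j_{s(1)}}\cdots(w_n)_{i_nj_{s(n)}}\,\tr(z_1)\cdots\tr(z_l),$$
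where $w_1,\dots,w_n,z_1,\dots,z_l\in A$ and $s$ is a permutation.
\end{corol}

\begin{proof}
Claim (a) holds because $\omega$ preserves the values of diagrams. The units of $M^*$ act on $M$ by coalgebra automorphisms preserving $v$ \cite[Section 7.2]{Tu}, so (b) follows from (a). For matrices, $\sigma=\sum E_{ij}\otimes E_{ji}$. A chord is then evaluated by cutting the strands at its two ends and reconnecting them crosswise. Resolving all the chords leaves $n$ arcs and some circles, which gives (c).
\end{proof}

\subsection{Examples}
Theorem~\ref{main} applies to every double Poisson bracket in the following smooth algebras: path algebras of finite quivers and their localizations at finitely many elements, group algebras of finitely generated virtually free groups, and finite free products of such algebras. For free $A$, a star product of the shape (c) was constructed in \cite{Sa1}.

\section{A bracket without quantization}\label{nonq}

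We prove Theorem~\ref{counter}. A quantization would give two almost associative products on a four-dimensional space, and we show that these cannot coexist.

\subsection{The double bracket}
Let $V$ be the space of polynomials in $x$ of degree $\leq3$, with basis $e_i=x^i$. Let $A=\CC1\oplus V$, where the product of any two elements of $V$ is zero. Identify $V^{\otimes m}$ with a space of polynomials in $x_1,\dots,x_m$. Set $\double{1}{-}=\double{-}{1}=0$ and, for $a,b\in V$,
\begin{equation}\label{bez}
\double{a}{b}=\frac{a(x_1)b(x_2)-b(x_1)a(x_2)}{x_1-x_2}.
\end{equation}
This double Lie bracket is known, cf.\ \cite{GK,Gu}; we check the axioms for completeness.

The expression \eqref{bez} is symmetric in $x_1,x_2$ and skew in $a,b$, which gives the antisymmetry. Both sides of the Leibniz rule vanish on $V$. Put $x_{ij}=x_i-x_j$ and $\Delta_{ij}=x_{ij}^{-1}(1-s_{ij})$, where $s_{ij}$ exchanges $x_i$ and $x_j$. The tribracket on $V^{\otimes 3}$ is the sum over the cyclic permutations of $1,2,3$ of
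$$\Delta_{12}\Delta_{23}=\frac1{x_{12}x_{23}}(1-s_{23})+\frac1{x_{31}x_{12}}(s_{12}-s_{12}s_{23}).$$
The transpositions cancel in pairs. The other terms cancel because $s_{12}s_{23}=s_{23}s_{31}=s_{31}s_{12}$ and $x_{12}+x_{23}+x_{31}=0$. So $A$ is a double Poisson algebra.

\subsection{The representation algebra in low degrees}
Fix $N\geq12$. Then $P=A_N^+=S/I$, where $S$ is the polynomial algebra on the entries of four $N\times N$ matrices $\be_0,\dots,\be_3$, and $I$ is generated by the entries of all $\be_i\be_j$. Grade $P$ and $\MM=\Mat_N(P)$ by polynomial degree, and put $V$ in degree $1$. The map
$$\iota:P\otimes A\to\MM,\qquad f\otimes a\mapsto f\ba,$$
is a map of graded $A$-bimodules. Set $\tau_i=\tr\be_i$.

\begin{lemma}\label{low}
(a) Modulo terms of degree $\geq6$, the map $\iota$ has a left inverse $\Phi$ which is a map of graded $A$-bimodules.

(b) Let $\kappa:V\otimes V\to\MM_k$ be linear, where $k\leq4$, and suppose that $\kappa(a,b)\bc=\ba\,\kappa(b,c)$ for all $a,b,c\in V$. Then there is a linear map $\phi:V\to\MM$ such that
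$$\kappa(a,b)-\ba\,\phi(b)-\phi(a)\bb\in\iota(P\otimes V)+V\MM V .$$

(c) The products $\tau_i\tau_j$ with $i\leq j$ are linearly independent in $P$. If $\sum_if_i\tau_i=0$ with $f_i\in P_1$, then $f_i=\sum_jc_{ij}\tau_j$ for a skew-symmetric scalar matrix $(c_{ij})$.
\end{lemma}

\begin{proof}
For (a) and (b), we work modulo degree $\geq6$. The group $G=GL_N(\CC)$ acts on $P$. It acts on $\MM$ through the entries and by conjugation, fixing the $\be_i$. These actions commute with $\iota$ and with the bimodule structures. All irreducible constituents of our two truncated modules occur in $\mathcal E=\Mat_N(\CC)^{\otimes6}$. For a $G$-module $W$ with such constituents, set $W^\flat=\Hom_G(\mathcal E,W)$. By complete reducibility, the evaluation map $\mathcal E\otimes W^\flat\to W$ has a section natural in $W$. So $\iota$, as a map of graded bimodules, is a direct summand of a sum of copies of $\iota^\flat$. Properties (a) and (b) pass to sums and summands. It therefore suffices to prove them for $\iota^\flat$.

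We use the theorems of Procesi and Razmyslov \cite{Pr,Ra}. The equivariant polynomial maps from tuples of $N\times N$ matrices to $\Mat_N(\CC)$ are spanned by the monomials $\tr(w_1)\cdots\tr(w_l)\,w$, where $w$ is a word in the matrices and the $w_i$ are non-empty cyclic words. The scalar invariants are spanned by the products of traces. The monomials of total degree $<N$ are linearly independent.

Apply this to $\be_0,\dots,\be_3$ and six further matrices $\xi_1,\dots,\xi_6$, each $\xi_j$ occurring once. The total degree is at most $11<N$, so the monomials form a basis of $\Mat_N(S)^\flat$ in our range. By complete reducibility, every element of $\Mat_N(I)^\flat$ arises by substituting $\be_i\be_j$ for $Z_{ij}$ in an equivariant map linear in a tuple of new matrices $(Z_{ij})$. So $\Mat_N(I)^\flat$ is spanned by the monomials in which $w$ or some $w_i$ contains two consecutive letters $\be$. The remaining monomials form a basis of $\MM^\flat$.

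The basis monomials with no $\xi$ in $w$ span a sum of shifted copies of the bimodule $A$, and $\iota^\flat$ is an isomorphism onto this sum. In the other basis monomials, $w=uw'u'$, where $u,u'\in\{1,\be_0,\dots,\be_3\}$ and $w'$ begins and ends with a letter $\xi$. These span a sum of shifted copies of the free bimodule $A\otimes A$. This proves (a).

The equation in (b) has degree $\leq5$, so it is not affected by the truncation. It is enough to solve it in $A$ and in $A\otimes A$. In $A$, the scalar part $\gamma$ of $\kappa$ satisfies $\gamma(a,b)c=\gamma(b,c)a$, so $\gamma=0$. In $A\otimes A$, write $\kappa\equiv\gamma\,1\otimes1+\lambda\otimes1+1\otimes\lambda'$ modulo $V\otimes V$, where $\lambda,\lambda'$ take values in $V$. The equation gives $\gamma=0$ and $\lambda(a,b)\otimes c=a\otimes\lambda'(b,c)$. Hence $\lambda(a,b)=\ell(b)a$ and $\lambda'(b,c)=\ell(b)c$ for some $\ell\in V^*$. Take $\phi(b)=\ell(b)\,1\otimes1$.

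For (c), it suffices to show that $I$ meets the ideal $(\tau_0,\dots,\tau_3)\subset S$ trivially in degree $2$, since both claims hold in $S$. A quadric in $I$ has the form $q=\sum_{i,j}\tr(\eta_{ij}\be_i\be_j)$ with constant matrices $\eta_{ij}$. If $q$ vanishes on traceless matrices, then $\tr(\eta_{ij}XY+\eta_{ji}YX)=0$ for all traceless $X,Y$. Take $X=E_{km}$ and $Y=E_{ml}$ with $m\neq k,l$. The case $k\neq l$ shows that $\eta_{ij}$ is diagonal. The case $k=l$ then shows that $\eta_{ij}=-\eta_{ji}$ is scalar. So $q=0$.
\end{proof}

\subsection{Two almost associative products}
Suppose that a product as in Theorem~\ref{counter} exists. Then $C=C_1-\frac12\{-,-\}$ is a symmetric Hochschild cocycle of $P$. Conjugating the product by $\id+\hbar\phi$, where $\phi:P\to P$ is linear, adds to $C$ the coboundary $d\phi(f,g)=f\phi(g)-\phi(fg)+\phi(f)g$.

We first arrange that $C$, and hence $C_1$, lowers degrees by at most $2$. The product $fg+\hbar\,C(f,g)$ makes $P[\hbar]/(\hbar^2)$ a unital commutative algebra. Lift the projection $S\to P$, $p\mapsto\overline p$, to a homomorphism $p\mapsto\overline p+\hbar\,\psi(p)$ into this algebra. Then
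$$\psi(pq)=\overline p\,\psi(q)+\psi(p)\,\overline q+C(\overline p,\overline q).$$
In particular, $\psi$ is $S$-linear on $I$. As $I$ is generated by quadrics, $\psi|_I$ lowers degrees by at most $2$. For a graded linear section $s:P\to S$, we have
$$(C+d(\psi s))(f,g)=\psi\big(s(f)s(g)-s(fg)\big),$$
and this cocycle has the required property.

Matrix multiplication over the deformed algebra and over its opposite gives two associative deformations of $\MM$ modulo $\hbar^3$. Their coefficients are
$$C_r^+(X,Y)_{ij}=\sum_kC_r(X_{ik},Y_{kj}),\qquad C_r^-(X,Y)_{ij}=\sum_kC_r(Y_{kj},X_{ik}).$$
For either sign, associativity in order $\hbar$ says that
\begin{equation}\label{first}
C^\pm_1(XY,Z)+C^\pm_1(X,Y)Z=C^\pm_1(X,YZ)+XC^\pm_1(Y,Z).
\end{equation}
For $a,b,c\in V$ we have $\ba\bb=\bb\bc=0$, so associativity in order $\hbar^2$ gives
\begin{equation}\label{second}
C^\pm_1(C^\pm_1(\ba,\bb),\bc)+C^\pm_2(\ba,\bb)\bc=C^\pm_1(\ba,C^\pm_1(\bb,\bc))+\ba\,C^\pm_2(\bb,\bc).
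\end{equation}
By \eqref{vdb}, $C_1^\pm(\ba,\bb)=\kappa(a,b)\pm\frac12\iota\rho(a,b)$, where
$$\kappa(a,b)_{ij}=\sum_kC(a_{ik},b_{kj}),\qquad\rho(a,b)=\tr(\double{a}{b}')\otimes\double{a}{b}''\in P_1\otimes V .$$

By \eqref{first}, the homogeneous components of $\kappa$ satisfy the equation of Lemma~\ref{low}(b). Let $\phi$ be the sum of the maps it provides for $k\leq4$. View $\phi$ as an endomorphism of $P$ carrying $a_{ij}$ to $\phi(a)_{ij}$ and vanishing in degrees $\neq1$. Subtracting $d\phi$ from $C$ preserves our bound on degrees. After this subtraction,
\begin{equation}\label{normal}
\kappa(a,b)\in\iota\, m(a,b)+V\MM V+\MM_{\geq5}
\end{equation}
for some linear map $m:V\otimes V\to P\otimes V$. Extend $m_\pm=m\pm\frac12\rho$ to $P$-bilinear products in $P\otimes V$.

\begin{lemma}\label{assoc}
There are bilinear maps $\beta_\pm:V\times V\to P$ such that for all $a,b,c\in V$, modulo terms of degree $\geq4$,
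\begin{equation}\label{almost}
m_\pm(m_\pm(a,b),c)-m_\pm(a,m_\pm(b,c))\equiv\beta_\pm(a,b)\,c-\beta_\pm(b,c)\,a .
\end{equation}
\end{lemma}

\begin{proof}
Fix the sign and write $C_r$ for $C_r^\pm$. Let $\Phi_0$ be the component of $\Phi$ in $P\otimes1$. Since $\Phi$ is a bimodule map and $V^2=0$,
$$\Phi(X\bc)=\Phi(\bc X)=\Phi_0(X)\,c,\qquad\Phi(V\MM V)=0,\qquad\Phi_0(V\MM+\MM V)=0 .$$
Using \eqref{normal}, expand $C_1(\ba,\bb)$, linearly in $a\otimes b$, into terms of three kinds. These are the terms $f\be$ making up $\iota\, m_\pm(a,b)$, terms $\bd X\be$, and terms of degree $\geq5$. Here $f\in P$, $d,e\in V$, $X\in\MM$. Terms of the third kind contribute to \eqref{second} only in degrees $\geq5+1-2=4$. For the others, \eqref{first} gives
\begin{align*}
C_1(f\be,\bc)&=fC_1(\be,\bc)-C_1(f,\be)\,\bc,\\
C_1(\ba,f\be)&=fC_1(\ba,\be)-\ba\,C_1(\be,f),\\
C_1(\bd X\be,\bc)&=\bd X\,C_1(\be,\bc)-C_1(\bd X,\be)\,\bc,\\
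C_1(\ba,\bd X\be)&=C_1(\ba,\bd)X\be-\ba\,C_1(\bd,X\be),
\end{align*}
where $f$ stands for a scalar matrix. The first terms on the right of the last two lines lie in $V\MM V+\MM_{\geq5}$.

Next, $C_1(f,\be)-C_1(\be,f)=\pm\{f,\be\}$. This lies in $V\MM V$, because \eqref{vdb} says that $\{a_{ij},\be\}=\double{a}{e}'E_{ji}\double{a}{e}''$. Also, $C_1(\bd X,\be)-C_1(\bd,X\be)\in V\MM+\MM V$ by \eqref{first}. Therefore
$$\Phi_0C_1(f,\be)=\Phi_0C_1(\be,f),\qquad\Phi_0C_1(\bd X,\be)=\Phi_0C_1(\bd,X\be).$$
Let $z(a,b)\in P$ be the sum of these common values over the expansion of $C_1(\ba,\bb)$. We obtain
\begin{align*}
\Phi\, C_1(C_1(\ba,\bb),\bc)&\equiv m_\pm(m_\pm(a,b),c)-z(a,b)\,c,\\
\Phi\, C_1(\ba,C_1(\bb,\bc))&\equiv m_\pm(a,m_\pm(b,c))-z(b,c)\,a .
\end{align*}
Now apply $\Phi$ to \eqref{second} and set $\beta_\pm(a,b)=z(a,b)-\Phi_0C_2(\ba,\bb)$.
\end{proof}

\subsection{Proof of Theorem~\ref{counter}}
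Set
$$K(a,b)=m(a,b)-m(b,a),\qquad J(a,b)=m(a,b)+m(b,a).$$
By \eqref{bez}, $\rho$ is skew. So $m_\pm$ has commutator $L_\pm=K\pm\rho$, and both products have the same anticommutator $J$.

Let $(a,b,c)$ denote the left-hand side of \eqref{almost}. For any bilinear product, the Jacobi sum of the commutator is the alternating sum of the associators. By \eqref{almost}, $L_\pm$ therefore satisfies the Jacobi identity modulo degree $\geq4$. For any bilinear product we also have
\begin{multline*}
L_\pm(L_\pm(a,b),c)-J(a,J(b,c))+J(b,J(a,c))\\
=(a,b,c)-(b,a,c)+(c,a,b)-(c,b,a)+(a,c,b)-(b,c,a).
\end{multline*}
By \eqref{almost}, the right-hand side is congruent to $2B_\pm(a,c)b-2B_\pm(b,c)a$, where $B_\pm(a,b)=\beta_\pm(a,b)+\beta_\pm(b,a)$. Subtracting the identities for the two signs eliminates $J$ and gives
\begin{equation}\label{mixed}
K(\rho(a,b),c)+\rho(K(a,b),c)\equiv B(b,c)\,a-B(a,c)\,b
\end{equation}
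with symmetric $B=B_--B_+$.

Write $K(a,b)=\sum_if_i\otimes e_i$. Since $C$ is symmetric, $\tr\kappa(a,b)=\tr\kappa(b,a)$. The trace vanishes on $V\MM V$. So \eqref{normal} implies that $\sum_if_i\tau_i$ vanishes in degrees $\leq4$. Hence the $f_i$ have no constant terms. By Lemma~\ref{low}(c), their linear parts are $\sum_jc_{ij}\tau_j$ with $(c_{ij})$ skew. Thus the components in $P_2\otimes V$ of the Jacobi identity and of \eqref{mixed} involve only the linear parts of $K$ and $\rho$, whose coefficients are combinations of the $\tau_j$.

Specialize $\tau_0=1$, $\tau_1=\tau_2=\tau_3=0$. By Lemma~\ref{low}(c), this defines a linear form on the span of the $\tau_i\tau_j$, which we extend to $P_2$. We obtain skew products $K,\rho$ on the vector space $V$ and a symmetric scalar form $B$. They satisfy \eqref{mixed} exactly, and $K+\rho$ is a Lie bracket. Since $c_{00}=0$, the values of $K$ lie in $H=\langle e_1,e_2,e_3\rangle$. The specialized $\rho$ is obtained by setting $x_1=0$ in \eqref{bez}, so
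$$\rho(e_i,e_0)=e_{i-1}\quad(i=1,2,3),\qquad\rho(H,H)=0 .$$

Let $i\in\{1,2\}$. We apply \eqref{mixed} three times. For the triple $(e_3,e_i,e_0)$ it reads
$$\rho(K(e_3,e_i),e_0)=B(e_i,e_0)e_3-B(e_3,e_0)e_i .$$
The values of $\rho$ do not involve $e_3$, so $B(e_i,e_0)=0$. For $(e_2,e_1,e_0)$ it now reads $\rho(K(e_2,e_1),e_0)=0$. As $\rho(-,e_0)$ is injective on $H$, we get $K(e_2,e_1)=0$. For $(e_1,e_0,e_i)$ it reads $K(e_0,e_i)=-B(e_1,e_i)e_0$. The left-hand side lies in $H$, so $K(e_0,e_i)=0$.

Thus $K$ vanishes on $\langle e_0,e_1,e_2\rangle$. This subspace is closed under $\rho$, so $\rho$ must be a Lie bracket there. However,
$$\rho(\rho(e_1,e_0),e_2)+\rho(\rho(e_0,e_2),e_1)+\rho(\rho(e_2,e_1),e_0)=-e_1\neq0 .$$
This contradiction completes the proof. \qed

\section{Brackets in representation homology}\label{homol}

We lift a double bracket to the standard simplicial resolution and deduce Theorem~\ref{derived}. Here $\kk$ is any commutative ring, algebras are graded and need not be unital, and coalgebras need not be counital.

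\subsection{Representation homology}
For a graded module $V$, set $TV=\bigoplus_{k\geq1}V^{\otimes k}$. For an algebra $B$, let $\epsilon_B:TB\to B$ be the multiplication map and let $\eta_B:B\to TB$ be the linear inclusion. The algebras $T^{q+1}A$ with $q\geq0$ form a simplicial algebra with faces $T^i(\epsilon_{T^{q-i}A})$ and degeneracies $T^{i+1}(\eta_{T^{q-i}A})$, where $0\leq i\leq q$. Let $\mathcal C(A,M)$ be the normalized chain complex of the simplicial commutative algebra $(T^{\bullet+1}A)_M$, and let $\HR_\bullet(A,M)$ be its homology. Over a field, $T^{\bullet+1}A$ is a free resolution of $A$, so $\HR_\bullet(-,M)$ is the left derived functor of $A\mapsto A_M$.

\subsection{Brackets in tensor algebras}
Fix $n\in\mathbb Z$. We use the $n$-graded versions of the notions of Section~\ref{prelim}, with the signs of \cite[Section 3]{Tu}. In this setting one says ``Gerstenhaber'' instead of ``Poisson''. In the non-graded case, the first claim of the next lemma is the known construction of quadratic double brackets from solutions of the associative Yang--Baxter equation \cite{ORS}; see also \cite{Sc}.

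\begin{lemma}\label{tensor}
An $n$-graded double Lie bracket in $V$ extends uniquely to an $n$-graded double Gerstenhaber bracket in $TV$. A graded algebra homomorphism $\varphi$ from $TV$ to an $n$-graded double Gerstenhaber algebra preserves the brackets if its restriction to $V$ does.
\end{lemma}

\begin{proof}
For $a\in V$, extend $\double{a}{-}$ to a derivation $TV\to TV\otimes TV$ for the outer structure. The inner structure commutes with the outer one in the graded sense, so it makes such derivations into a $TV$-bimodule. Extend $a\mapsto\double{a}{-}$ to a derivation of $TV$ into this bimodule. This gives the unique extension satisfying both Leibniz rules.

The two sides of the antisymmetry condition satisfy the same Leibniz rules and agree on $V\otimes V$, so they are equal. The tribracket is cyclically symmetric and is a derivation in its last variable. This is \cite[Proposition 2.3.1]{VdB}, whose proof is valid over any ground ring and with Koszul signs, cf.\ \cite{MT}. As the tribracket vanishes on $V^{\otimes3}$, it vanishes identically. Finally, $(\varphi\otimes\varphi)\double{-}{-}$ and $\double{-}{-}(\varphi\otimes\varphi)$ satisfy the same Leibniz rules, so they are equal if they agree on $V\otimes V$.
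\end{proof}

\begin{theor}\label{gerst}
An $n$-graded double Gerstenhaber bracket in $A$ and a cyclic bilinear form $v$ on $M$ make $\mathcal C(A,M)$ into a differential $n$-graded commutative Gerstenhaber algebra, in which the homological degree contributes an additional Koszul sign. This structure is functorial in $A$ and in $(M,v)$. In degree zero it induces the bracket $\{-,-\}_v$ in $\HR_0(A,M)=A_M$.
\end{theor}

\begin{proof}
Forgetting the product in $A$ leaves a double Lie bracket. By Lemma~\ref{tensor} and induction, every $T^{q+1}A$ is a double Gerstenhaber algebra. The maps $\eta$ preserve the brackets by construction. The maps $\epsilon$ preserve them by the second claim of the lemma, since $\epsilon\eta=\id$. By the same claim, $T$ carries bracket-preserving linear maps to bracket-preserving homomorphisms. Hence all faces and degeneracies preserve the brackets.

By \cite[Theorem 4.3]{Tu}, formula \eqref{bracket} defines an $n$-graded Gerstenhaber bracket in each $(T^{q+1}A)_M$. The same formula shows that the faces and degeneracies preserve these brackets, as do the maps induced by morphisms of $A$ and of $(M,v)$. Compose the product and the bracket with the Eilenberg--Zilber shuffle map. This gives two chain maps $\mathcal C(A,M)^{\otimes2}\to\mathcal C(A,M)$. The shuffle map is natural, associative and symmetric. So these two operations inherit all multilinear identities, and in particular the axioms of a commutative Gerstenhaber algebra.

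The algebra $(TA)_M$ is the free commutative algebra on $A\otimes M$. The image of $d_0-d_1$ in it is an ideal, because $x\,(d_0-d_1)(z)=(d_0-d_1)(s_0(x)z)$. This ideal is generated by the images of the generators of $(T^2A)_M$, which are, up to sign, the elements
$$(a_1\cdots a_k)_\alpha-(a_1)_{\alpha^1}\cdots(a_k)_{\alpha^k}.$$
Therefore $\epsilon_A$ induces an isomorphism $\HR_0(A,M)\to A_M$. It preserves the brackets because $\epsilon_A$ does.
\end{proof}

Theorem~\ref{derived} is the case where $n=0$ and $A$ is concentrated in degree zero.

\end{document}
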